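\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\Hm}{{\bf H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ac}{{\cal A}}
\newcommand{\herm}{{\sf H}}
\newcommand{\dotle}{\mathrel{\dot{\leq}}}
\newcommand{\dotge}{\mathrel{\dot{\geq}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title{An Elementary Derivation of the Distortion SNR Exponent of the Broadcast Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transmission of a complex Gaussian source over an $M\times N$ Rayleigh block-fading channel by superimposing successive refinement layers. Bhattad, Narayanan and Caire found a power and rate allocation for this broadcast scheme and computed its distortion SNR exponent, which is optimal for small and for large bandwidth ratios. Their proof uses the joint eigenvalue density of a Wishart matrix, Laplace's method and a non-convex minimization. We give a short proof of their theorem, for the same allocation and any number of fading blocks, that uses none of these. A termwise inequality for polynomials removes the interference from the outage event. The remaining event is controlled by the minors that lie along the diagonals of the channel matrix, and the only integral to be evaluated is that of $|z|^{-2s}$ over the unit disc. We also give an elementary proof of the matching upper bound for all broadcast allocations.
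\end{abstract}

\section{Introduction}
\subsection{Problem Statement}

Suppose that $K$ independent ${\cal CN}(0,1)$ source samples are to be sent in $T=bK$ uses of a channel with $M$ transmit and $N$ receive antennas. The channel uses are split into $L$ blocks of equal length, and in block $l$ the output is
\begin{equation}
{\bf y}_t=\sqrt{\frac{\rho}{M}}\,\Hm_l{\bf x}_t+{\bf z}_t .
\end{equation}
The entries of the $N\times M$ matrices $\Hm_1,\ldots,\Hm_L$ and of the noise vectors ${\bf z}_t$ are independent ${\cal CN}(0,1)$ variables. The input satisfies $\sum_t\EE\|{\bf x}_t\|^2\le MT$, so that $\rho$ is the signal-to-noise ratio (SNR). Only the receiver knows the channel matrices. Put $m=\min(M,N)$ and $n=\max(M,N)$.

A family of schemes with expected mean squared error $D(\rho)$ has \emph{distortion SNR exponent} $-\lim_{\rho\to\infty}\log D(\rho)/\log\rho$. The supremum of this exponent over all families is denoted by $a^\star(b)$. Its supremum over the broadcast schemes described in Section~\ref{sec:bs} is denoted by $a_{BS}(b)$. We write $f\dotle g$ if $f\le\rho^{o(1)}g$, and $f\doteq g$ if this holds in both directions.

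\subsection{Prior Work}

The distortion SNR exponent is due to Laneman \emph{et al.} \cite{laneman}. By revealing the channel to the transmitter, Caire and Narayanan \cite{caire} and G\"und\"uz and Erkip \cite{erkip} obtained the bound
\begin{equation}\label{eqn:ub}
a^\star(b)\le\sum_{j=1}^{m}\min\big(b,\,(2j-1+n-m)L\big).
\end{equation}
G\"und\"uz and Erkip also introduced the broadcast scheme for this problem and showed that, for $L=1$, it meets (\ref{eqn:ub}) when $b>MN$. Bhattad, Narayanan and Caire \cite{bnc} found a better allocation. Their main theorem \cite[Theorem 2.1]{bnc} gives its exponent, and \cite[Theorem 3.1]{bnc} extends it to $L$ blocks. For $L=1$ they showed that no allocation does better \cite[Theorems 2.2 and 2.3]{bnc}. Estella Aguerri and G\"und\"uz \cite{estella} later adapted the scheme to receivers with side information.

These papers build on the diversity multiplexing tradeoff of Zheng and Tse \cite{zheng-tse}. The shortest earlier proof of the main theorem that we know is the one in \cite[Section III]{bnc}, which verifies the allocation directly in a few lines. Its substance lies in the lemma that gives the diversity of a layer. That lemma starts from the joint density of the eigenvalues of $\Hm_l\Hm_l^\herm$, passes to their SNR exponents, and applies Laplace's method as in \cite{zheng-tse}. This leaves a minimization in $mL$ variables over a set that is not convex in general, and the minimizer is stated there without proof. Slock \cite{slock} has studied the single-layer tradeoff through an ordered LDU decomposition of the Gram matrix in place of its eigenvalues.

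Our proof borrows two objects from other fields. The product of minors in Lemma~\ref{lem:diag} is the polynomial $\Delta_k$ with which Miller, Singh and Varbaro \cite{msv} computed $F$-pure thresholds of determinantal ideals. They use the fact that its leading monomial is square-free, and our moment bound is an analytic counterpart of that fact. The ratios of minors into which we factor it are, up to transposition, the pivots of Neville elimination used by Gasca and Pe\~na \cite{gasca} to test total positivity. From \cite{bnc} we take the allocations, the final telescoping verification, and the idea of examining the first overloaded layer in the converse.

\subsection{Main Results}

Our contribution is the following.
\begin{enumerate}
\item We prove the main theorem of \cite{bnc} (Theorem~\ref{thm:main}) from the Cauchy--Binet formula and the inequalities of H\"older and Markov. No eigenvalues appear, no optimization problem is solved, and the tradeoff of \cite{zheng-tse} is not assumed.
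\item The $L$-block theorem (Theorem~\ref{thm:mainL}) follows by multiplying $L$ copies of one inequality.
\item The two converse theorems of \cite{bnc} are obtained as a single bound (Theorem~\ref{thm:conv}), which also extends to every $L$ (Theorem~\ref{thm:convL}).
\end{enumerate}
The bound (\ref{eqn:ub}) is used only to identify the ranges where $a_{BS}=a^\star$. The time-layered schemes of \cite{bnc} are not treated here.

\subsection{Organization of the paper}

Section~\ref{sec:bs} contains the proofs for $L=1$, and Section~\ref{sec:L} carries them over to several blocks. Section~\ref{sec:ex} works out the $2\times2$ channel, and Section~\ref{sec:concl} closes the paper.

\section{Layering by Superposition}\label{sec:bs}

In this section $L=1$ and $\Hm=\Hm_1$. A broadcast scheme with $N_s$ layers is specified by numbers $1=\gamma_0>\gamma_1>\cdots>\gamma_{N_s}\ge0$ and $r_1,\ldots,r_{N_s}\ge0$. Layer $i$ carries the $i$th refinement of the source with power $\rho^{\gamma_{i-1}}-\rho^{\gamma_i}$ and rate $r_i\log\rho$ per channel use. The leftover power $\rho^{\gamma_{N_s}}$ is spent on Gaussian noise. The receiver decodes and subtracts the layers in order. If it obtains exactly $i-1$ of them, the distortion is
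\begin{equation}
D_i=\rho^{-b(r_1+\cdots+r_{i-1})},\qquad 1\le i\le N_s+1 .
\end{equation}

The channel enters only through the polynomial
\begin{equation}\label{eqn:cb}
F(x)=\det\Big({\bf I}+\frac{x}{M}\Hm\Hm^\herm\Big)=\sum_{S}\Big(\frac{x}{M}\Big)^{|S|}|\det S|^2 .
\end{equation}
The second equality is the Cauchy--Binet formula. The sum runs over all square submatrices $S$ of $\Hm$, $|S|$ is the order of $S$, and the empty submatrix contributes $1$. When the earlier layers are known and the later ones are treated as noise, layer $i$ has mutual information $\log F(\rho^{\gamma_{i-1}})-\log F(\rho^{\gamma_i})$. Its outage event is therefore
\begin{equation}\label{eqn:outage}
\Ac_i=\big\{F(\rho^{\gamma_{i-1}})<\rho^{r_i}F(\rho^{\gamma_i})\big\}.
\end{equation}

As in \cite{bnc}, the definition of the scheme assumes ideal codes: a decoder that is given the earlier layers fails on layer $i$ with probability $\doteq P(\Ac_i)$. The receiver stops at the first such failure, so its distortion is the largest $D_i$ among the layers that fail. Here we count a fictitious layer $N_s+1$ that always fails, and set $P(\Ac_{N_s+1})=1$. A maximum of nonnegative terms lies between any one of them and their sum, so
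\begin{equation}\label{eqn:D}
D\doteq\max_{1\le i\le N_s+1}P(\Ac_i)\,D_i .
\end{equation}

Let $d_j=(M-j)(N-j)$. Fix $k\in\{0,\ldots,m-1\}$ and put
\begin{equation}
w=M+N-1-2k,\qquad \nu=MN-k(k+1).
\end{equation}
Expanding the products shows that
\begin{equation}\label{eqn:id}
d_k=\nu-kw,\qquad d_{k+1}=\nu-(k+1)w .
\end{equation}
The first lemma says that $F(x)$ is unlikely to grow much more slowly than $x^{\nu/w}$.

\begin{lemma}\label{lem:diag}
There is a positive random variable $W$, with $\EE W^s<\infty$ for every $0<s<1$, such that almost surely
\begin{equation}\label{eqn:W}
W\ge x^{\nu}\left(\frac{F(1)}{F(x)}\right)^{w}\qquad\mbox{for all }x>0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The matrix $\Hm=(h_{ij})$ has $M+N-1$ diagonals running down and to the right. Discard the first $k$ and the last $k$ of them, which have lengths $1,\ldots,k$ on each side. This leaves $w$ diagonals with $\nu$ entries in all. Each is the main diagonal of a square submatrix. Call these submatrices $S_1,\ldots,S_w$. Each $S_t$ contributes a term to (\ref{eqn:cb}), and multiplying these $w$ terms gives
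\[
F(x)^w\ge(x/M)^{\nu}Z,\qquad\mbox{where } Z=\prod_{t=1}^{w}|\det S_t|^2 .
\]
Every minor of $\Hm$ is nonzero almost surely, so $W=M^\nu F(1)^w/Z$ satisfies (\ref{eqn:W}). Being a polynomial in Gaussian variables, $F(1)$ has moments of all orders. By H\"older's inequality, it suffices to show that $\EE Z^{-s}<\infty$ for every $0<s<1$.

Let $\Delta_{ij}$ be the determinant of the largest square block of consecutive rows and columns whose bottom right entry is $h_{ij}$. Set $\Delta_{ij}=1$ if $i=0$ or $j=0$. The cofactor of $h_{ij}$ in $\Delta_{ij}$ is $\Delta_{i-1,j-1}$. Hence
\[
\frac{\Delta_{ij}}{\Delta_{i-1,j-1}}=h_{ij}+c_{ij},
\]
where $c_{ij}$ depends only on entries that precede $h_{ij}$ when $\Hm$ is read row by row. These ratios telescope along each diagonal, so
\[
Z=\prod|h_{ij}+c_{ij}|^2,
\]
with one factor for each of the $\nu$ retained positions. The density of $h_{ij}$ is at most $1/\pi$. Thus, for every complex constant $c$,
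\[
\EE|h_{ij}+c|^{-2s}\le1+\frac1\pi\int_{|z|\le1}|z|^{-2s}\,d^2z=1+\frac{1}{1-s}.
\]
Integrating out the entries one at a time, from the last to the first, gives $\EE Z^{-s}\le(1+\frac1{1-s})^{\nu}$.
\end{IEEEproof}

The second lemma shows that an outage forces $F$ to grow slowly, and therefore forces $W$ to be large.

\begin{lemma}\label{lem:out}
If $r_i<q(\gamma_{i-1}-\gamma_i)$ for a positive integer $q$, then
\begin{equation}\label{eqn:out}
P(\Ac_i)\dotle\rho^{-(\nu-qw)\gamma_{i-1}-w\gamma_i}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $u=\rho^{\gamma_{i-1}}$ and $v=\rho^{\gamma_i}$. For large $\rho$ we have $1\le v\le u$ and $2\rho^{r_i}\le(u/v)^q$. For an integer $j\ge0$, the number $(u/v)^qv^j$ is at most $u^j$ if $j\ge q$, and at most $u^q/v$ if $j<q$. The coefficients of $F$ are nonnegative, so
\[
(u/v)^qF(v)\le F(u)+(u^q/v)F(1).
\]
On $\Ac_i$ the left side exceeds $2F(u)$, and hence
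\begin{equation}\label{eqn:single}
F(u)\le(u^q/v)F(1).
\end{equation}
Now (\ref{eqn:W}) with $x=u$ gives $W\ge u^{\nu-qw}v^w$. By Markov's inequality, $P(\Ac_i)\le(u^{\nu-qw}v^w)^{-s}\,\EE W^s$. This holds for every $0<s<1$, which proves (\ref{eqn:out}).
\end{IEEEproof}

We can now prove the main theorem.

\begin{thm}[Bhattad, Narayanan and Caire]\label{thm:main}
Let $k\in\{0,\ldots,m-1\}$ and
\[
\frac{(M-k-1)(N-k-1)}{k+1}<b<\frac{(M-k)(N-k)}{k+1}.
\]
Put $\beta=(k+1)b$ and use the allocation
\begin{equation}\label{eqn:alloc}
\gamma_i=\alpha^i,\qquad \alpha=\frac{\beta-d_{k+1}}{d_k-d_{k+1}},\qquad r_i=(k+1)(\gamma_{i-1}-\gamma_i)-\epsilon,
\end{equation}
where $\epsilon>0$ is small enough that $r_1,\ldots,r_{N_s}$ are positive. Then the distortion SNR exponent equals $\beta(1-\alpha^{N_s})-bN_s\epsilon$. In particular, as $\epsilon\to0$ and then $N_s\to\infty$, the scheme achieves the exponent $(k+1)b$.
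\end{thm}
\begin{IEEEproof}
The condition on $b$ says that $0<\alpha<1$. By (\ref{eqn:id}), $\nu-(k+1)w+w\alpha=\beta$. Lemma~\ref{lem:out} with $q=k+1$ therefore gives
\[
P(\Ac_i)\dotle\rho^{-\beta\gamma_{i-1}},\qquad 1\le i\le N_s .
\]
The rates telescope, so $D_i=\rho^{-\beta(1-\gamma_{i-1})+b(i-1)\epsilon}$ for $1\le i\le N_s+1$. For $i\le N_s$ it follows that
\[
P(\Ac_i)D_i\dotle\rho^{-\beta+bN_s\epsilon}\le D_{N_s+1}.
\]
By (\ref{eqn:D}), $D\doteq D_{N_s+1}$, which is the assertion.
\end{IEEEproof}

\begin{cor}
If $0<b<(n-m+1)/m$, then $a^\star(b)=mb$.
\end{cor}
\begin{IEEEproof}
Theorem~\ref{thm:main} with $k=m-1$ gives $a^\star(b)\ge mb$, and (\ref{eqn:ub}) gives $a^\star(b)\le mb$.
\end{IEEEproof}

We turn to the converse. It needs only one kind of bad channel, namely one that is close to a matrix of rank $q$.

\begin{lemma}\label{lem:bad}
Let $q\in\{0,\ldots,m\}$ and $1\le v\le u$. With probability at least $(2u)^{-d_q}$,
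\[
F(u)\le2^N(u/v)^qF(v).
\]
\end{lemma}
\begin{IEEEproof}
Multiply $\Hm$ on the left by a unitary matrix that depends only on the first $q$ columns and makes them vanish below row $q$. This changes neither $F$ nor the law of the other columns. The last $N-q$ rows now consist of zeros and $d_q$ independent ${\cal CN}(0,1)$ entries. These entries all have squared modulus at most $1/u$ with probability $(1-e^{-1/u})^{d_q}\ge(2u)^{-d_q}$. Suppose that they do.

Let $G$ be the polynomial (\ref{eqn:cb}) formed from the first $q$ rows alone. It has nonnegative coefficients and degree at most $q$, and $G(v)\le F(v)$. By Fischer's inequality, the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Apply this to ${\bf I}+\frac uM\Hm\Hm^\herm$, with one block of order $q$ followed by $N-q$ scalar blocks, each of which is at most $2$. We get
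\[
F(u)\le2^NG(u)\le2^N(u/v)^qG(v)\le2^N(u/v)^qF(v).
\]
\end{IEEEproof}

\begin{thm}\label{thm:conv}
For every $q\in\{0,\ldots,m\}$ we have $a_{BS}(b)\le\max(qb,d_q)$.
\end{thm}
\begin{IEEEproof}
Take any allocation. Let $i$ be the first layer with $r_i>q(\gamma_{i-1}-\gamma_i)$, and let $i=N_s+1$ if there is none. Then $D_i\ge\rho^{-qb(1-\gamma_{i-1})}$. Moreover $P(\Ac_i)\dotge\rho^{-d_q\gamma_{i-1}}$. This is trivial if $i=N_s+1$. Otherwise it follows from Lemma~\ref{lem:bad} with $u=\rho^{\gamma_{i-1}}$ and $v=\rho^{\gamma_i}$, because $2^N(u/v)^q<\rho^{r_i}$ for large $\rho$. By (\ref{eqn:D}), the exponent is at most $(1-\gamma_{i-1})qb+\gamma_{i-1}d_q\le\max(qb,d_q)$.
\end{IEEEproof}

The cases $qb\le d_q$ and $qb>d_q$ are Theorems 2.2 and 2.3 of \cite{bnc}. By (\ref{eqn:D}), $a_{BS}$ is nondecreasing in $b$. Theorem~\ref{thm:main}, together with Theorem~\ref{thm:conv} for $q=k+1$ and $q=k$, therefore determines the whole curve:
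\begin{equation}\label{eqn:curve}
a_{BS}(b)=\begin{cases}
(k+1)b, & \frac{d_{k+1}}{k+1}<b<\frac{d_k}{k+1},\\[2pt]
d_k, & \frac{d_k}{k+1}\le b\le\frac{d_k}{k},
\end{cases}
\qquad k=0,\ldots,m-1,
\end{equation}
where $d_0/0$ is read as $\infty$.

\underline{Finitely Many Layers:} The proof in \cite{bnc} passes through a slightly better allocation for fixed $N_s$, and Lemma~\ref{lem:out} covers it as well. Keep $\alpha$ and the formula for $r_i$ in (\ref{eqn:alloc}), but allow any powers. As $\epsilon\to0$, the $i$th term of (\ref{eqn:D}), for $i\le N_s$, has exponent at least $\beta+w(\gamma_i-\alpha\gamma_{i-1})$. For the choice
\[
\gamma_i=\frac{d_k\alpha^i-\beta\alpha^{N_s}}{d_k-\beta\alpha^{N_s}}
\]
made in \cite{bnc}, this equals $\beta(1-\gamma_{N_s})$, because $w(1-\alpha)=d_k-\beta$. The last term of (\ref{eqn:D}) has the same limiting exponent. We thus recover the $N_s$-layer exponent $\beta d_k(1-\alpha^{N_s})/(d_k-\beta\alpha^{N_s})$ found there.

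\section{Extension to Several Fading Blocks}\label{sec:L}

Now let $L$ be arbitrary. Let $F_l$ be the polynomial (\ref{eqn:cb}) of $\Hm_l$, and put $F=F_1\cdots F_L$. Mutual information is averaged over the blocks, so the outage event is (\ref{eqn:outage}) with $Lr_i$ in place of $r_i$. Formula (\ref{eqn:D}) is unchanged. For $q=kL+j$ with $0\le k\le m-1$ and $0\le j\le L$, define
\begin{equation}\label{eqn:dL}
d^{(L)}_q=(L-j)d_k+jd_{k+1}=L\nu-qw .
\end{equation}
The second equality follows from (\ref{eqn:id}). When $q$ has two such representations, they give the same value. The next result is \cite[Theorem 3.1]{bnc}, whose parameter $a$ is our $j-1$.

\begin{thm}[Bhattad, Narayanan and Caire]\label{thm:mainL}
Let $q=kL+j$ with $0\le k\le m-1$ and $1\le j\le L$. Suppose that $\beta=qb/L$ satisfies $d^{(L)}_q<\beta<d^{(L)}_{q-1}$. Use the allocation
\[
\gamma_i=\alpha^i,\qquad\alpha=\frac{\beta-d^{(L)}_q}{M+N-1-2k},\qquad r_i=\frac qL(\gamma_{i-1}-\gamma_i)-\epsilon,
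\]
where $\epsilon>0$ is small enough that all rates are positive. Then the distortion SNR exponent equals $\beta(1-\alpha^{N_s})-bN_s\epsilon$. It tends to $qb/L$ as $\epsilon\to0$ and then $N_s\to\infty$.
\end{thm}
\begin{IEEEproof}
Let $W_l$ be the function of $\Hm_l$ constructed in Lemma~\ref{lem:diag}, and put $W=W_1\cdots W_L$. By independence, $\EE W^s<\infty$ for $0<s<1$. Multiplying over the blocks gives (\ref{eqn:W}) with $L\nu$ in place of $\nu$. The proof of Lemma~\ref{lem:out} uses only these two facts and the nonnegativity of the coefficients of $F$. Since $Lr_i<q(\gamma_{i-1}-\gamma_i)$, that proof and (\ref{eqn:dL}) give
\[
P(\Ac_i)\dotle\rho^{-(L\nu-qw)\gamma_{i-1}-w\gamma_i}=\rho^{-\beta\gamma_{i-1}},\qquad 1\le i\le N_s .
\]
Again $0<\alpha<1$ and $D_i=\rho^{-\beta(1-\gamma_{i-1})+b(i-1)\epsilon}$. Hence $P(\Ac_i)D_i\dotle D_{N_s+1}$ for every $i$, and $D\doteq D_{N_s+1}$.
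\end{IEEEproof}

\begin{thm}\label{thm:convL}
For every $q\in\{0,\ldots,mL\}$ we have $a_{BS}(b)\le\max(qb/L,\,d^{(L)}_q)$.
\end{thm}
\begin{IEEEproof}
Write $q=kL+j$ as in (\ref{eqn:dL}). Apply Lemma~\ref{lem:bad} with rank $k+1$ in $j$ of the blocks and with rank $k$ in the others. By independence, $F(u)\le2^{NL}(u/v)^qF(v)$ with probability at least $(2u)^{-d^{(L)}_q}$. Let $i$ be the first layer with $Lr_i>q(\gamma_{i-1}-\gamma_i)$, or $N_s+1$ if there is none. As in Theorem~\ref{thm:conv}, the $i$th term of (\ref{eqn:D}) has exponent at most $(1-\gamma_{i-1})qb/L+\gamma_{i-1}d^{(L)}_q$.
\end{IEEEproof}

Thus $a_{BS}(b)=qb/L$ on the intervals of Theorem~\ref{thm:mainL}. By monotonicity, $a_{BS}(b)=d^{(L)}_q$ on the remaining intervals $Ld^{(L)}_q/(q+1)\le b\le Ld^{(L)}_q/q$, where $0\le q<mL$. The two ends of this curve meet (\ref{eqn:ub}). Therefore $a^\star(b)=mb$ for $b<(n-m+1)/m$, and $a^\star(b)=MNL$ for $b\ge MNL^2$.

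\section{Numerical Example}\label{sec:ex}

Take $M=N=2$, $L=1$ and $b=2$. Then $k=0$, $w=3$, $\nu=4$ and $\alpha=1/3$. The three diagonals give
\[
F(x)^3\ge(x/2)^4Z,\qquad Z=|h_{12}h_{21}\det\Hm|^2=\Big|h_{11}\,h_{12}\,h_{21}\Big(h_{22}-\frac{h_{12}h_{21}}{h_{11}}\Big)\Big|^2 .
\]
A layer extends from a power level $u$ down to $v=u^{1/3}$. By (\ref{eqn:single}), its outage implies $F(u)\le u^{2/3}F(1)$, and hence $Z\le16F(1)^3u^{-2}$. This has probability $\dotle u^{-2}$. Apart from the $\epsilon$ terms, the distortion on losing the layer is $(u/\rho)^2$. So every layer contributes $\dotle\rho^{-2}$, in agreement with the exponent $2$ given by (\ref{eqn:curve}).

\section{Conclusion}\label{sec:concl}

We have derived the distortion SNR exponent of the broadcast scheme from two facts about the polynomial $\det({\bf I}+\frac xM\Hm\Hm^\herm)$. Its coefficients are nonnegative, which turns the outage of a superimposed layer into the interference-free event (\ref{eqn:single}). It also dominates the terms given by the minors along the diagonals of $\Hm$, and the product of these minors can be integrated one entry at a time. The Rayleigh law plays almost no part in achievability. The proofs of Theorems~\ref{thm:main} and~\ref{thm:mainL} apply, with a different constant in Lemma~\ref{lem:diag}, whenever the channel gains are independent and have bounded densities and finite moments of all orders.

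\end{document}
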